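\documentclass{article}
\usepackage[total={6.1in, 8.2in}]{geometry}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{known}{Known Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{modified}{Modified Theorem}
\newtheorem{defin}{Definition}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof}:}{\quad\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{A Short Proof of the Exact Complexity of\\ Evolutionarily Stable Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conitzer proved that it is $\Sigma_2^P$-complete to decide whether a symmetric two-player game has an evolutionarily stable strategy. We give a short proof of this theorem by a single reduction from quantified Boolean formulas. The proof also shows that hardness persists when the two players always receive the same payoff and all payoffs are integers between $-5$ and $1$.
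\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium~\citep{Nash50}, and the difficulty of finding one is well understood: with two players, the problem is PPAD-complete~\citep{DGP09,CDT09}. A population that plays an equilibrium may nevertheless be displaced by a few mutants who play something else. Evolutionary stability is the refinement that rules this out. A game may have no strategy that meets this stronger requirement, so the first computational question is whether one exists.

Consider a finite symmetric two-player game in which pure strategy $s$ earns $u(s,t)$ against pure strategy $t$. We extend $u$ bilinearly to all real combinations of pure strategies, and in particular to mixed strategies $\sigma,\tau$.

\begin{defin}[\citealp{MSP73}]
A mixed strategy $\tau\neq\sigma$ {\em invades} $\sigma$ if either
\begin{enumerate}
\item $u(\tau,\sigma)>u(\sigma,\sigma)$, or
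\item $u(\tau,\sigma)=u(\sigma,\sigma)$ and $u(\tau,\tau)\geq u(\sigma,\tau)$.
\end{enumerate}
A mixed strategy that nothing invades is an {\em evolutionarily stable strategy (ESS)}.
\end{defin}

\noindent In particular, an ESS is a best response to itself, and so every pure strategy in its support is a best response to it.

\medskip\noindent{\bf Example (a game that rewards balance).}
Let there be two pure strategies, each earning $-1$ against itself and $1$ against the other. Then $u(\sigma,\tau)=-(\sigma_1-\sigma_2)(\tau_1-\tau_2)$. For $\sigma=(1/2,1/2)$ and any $\tau\neq\sigma$, we have $u(\sigma,\sigma)=u(\tau,\sigma)=u(\sigma,\tau)=0>u(\tau,\tau)$. Hence $\sigma$ is an ESS. Our reduction strings together copies of this game.
\medskip

\citet{EL08} placed the existence problem in $\Sigma_2^P$ and showed it to be NP-hard and coNP-hard. \citet{Nisan06} improved the lower bound to co$D^P$-hardness, and \citet{Conitzer19} closed the gap by proving $\Sigma_2^P$-hardness. In related work, \citet{Avramopoulos15} showed that recognizing a given ESS is coNP-complete in {\em doubly symmetric} games, those with $u(s,t)=u(t,s)$. \citet{MS17} showed that coNP-hardness of existence survives perturbation of the payoffs. \citet{BH22} built on Conitzer's reduction to obtain stronger hardness results for five players. To our knowledge, Conitzer's is the only earlier proof of the two-player theorem.

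That proof has three stages. It starts from the theorem of \citet{KL95} that MINMAX-CLIQUE is $\Pi_2^P$-complete. It then reduces the complement of that problem to the existence of an ESS with support in a prescribed set. This stage uses a game with three kinds of strategies and fifteen payoff rules, and analyzes it by three mass-shifting arguments. Finally, it removes the restriction on the support by duplicating strategies.

Here we go from a formula to the final game in one step. The game has one kind of strategy, and its payoff is the sum of two penalties, one for imbalance and one for using opposite literals. Section~\ref{se:complexity} recalls the complexity background, and Section~\ref{se:significance} discusses what the new proof gains and what it borrows. The proof can be read without either. Lemma~\ref{le:main} in Section~\ref{se:formulas} lists all the ESSs of the game, and Theorem~\ref{th:main} in Section~\ref{se:existence} follows at once. Conitzer also proved that the theorem holds when each pure strategy is the unique best response to some mixed strategy. Appendix~\ref{se:appendix} obtains this version from the same game.

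\section{Background on Computational Complexity}
\label{se:complexity}

A decision problem is in $\Sigma_2^P$ if its ``yes'' instances $w$ are those satisfying $\exists p\,\forall q\; R(w,p,q)$, where $p$ and $q$ are strings of length polynomial in that of $w$, and $R$ can be evaluated in polynomial time. The complements of these problems form $\Pi_2^P$. A problem is $\Sigma_2^P$-{\em hard} if every problem in $\Sigma_2^P$ can be mapped to it in polynomial time with answers preserved. It is $\Sigma_2^P$-{\em complete} if it also belongs to the class. Since such maps compose, hardness follows from a reduction from any one complete problem.

\section{Significance of the Proof}
\label{se:significance}

The main gain is brevity. The argument needs no clique problem, no optimization over cliques, no restricted version of the ESS problem, and no duplicated strategies. The reason is that the largest payoff a strategy can earn against itself is $0$, and the strategies that attain it can be read off from a sum of squares.

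The conclusion is also somewhat stronger, because our games are doubly symmetric and have bounded integer payoffs. In a doubly symmetric game, the ESSs are exactly the strict local maximizers of $\sigma\mapsto u(\sigma,\sigma)$ on the simplex \citep[see][Theorem~1]{Avramopoulos15}. It is therefore $\Sigma_2^P$-complete to decide whether a rational quadratic form has a strict local maximizer on the simplex. For quadratic functions on polyhedra, \citet{AZ20} had shown the corresponding problem to be NP-hard.

Several ideas come from earlier work. From \citet{Conitzer19} we take the overall plan: a uniform distribution encodes the existential choice, and a second uniform distribution, which exactly ties with the first, encodes a refutation of it. Pairing clauses with their literals goes back to the reduction of satisfiability to clique by \citet{Karp72}. \citet{CS08} used literals as strategies and penalized opposite ones. Encoding constraints by squares and products of nonnegative variables is familiar from \citet{MK87}. Our one mass-shifting step is in the style of \citet{MotzkinStraus65}, and is a case of the standard negative-definiteness condition on the support of an ESS~\citep{Haigh75}. What we add is the use of two separately balanced chains of clauses, one for each quantifier.

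\section{Stable Strategies from Formulas}
\label{se:formulas}

We start from the standard complete problem for $\Sigma_2^P$.

\begin{defin}[QSAT$_2$]
The input consists of disjoint sets of variables $X=\{x_1,\ldots,x_n\}$ and $Y$, and a conjunction $\phi$ of $m$ clauses over $X\cup Y$, where $n,m\geq1$. Each clause is a set of one to three literals, read as their disjunction. An assignment to $X$ is {\em blocking} if none of its extensions to $X\cup Y$ satisfies $\phi$. The question is whether a blocking assignment exists.
\end{defin}

\noindent This asks whether $\exists X\,\forall Y\,\lnot\phi$ is true, where $\lnot\phi$ is in 3-disjunctive normal form.

\begin{known}[\citealp{Stockmeyer76,Wrathall76}]
\label{kn:qsat}
QSAT$_2$ is $\Sigma_2^P$-complete.
\end{known}

\noindent{\bf The Reduction.}
Let $C_i=\{x_i,\lnot x_i\}$ for $i\leq n$, and let $C_{n+1},\ldots,C_{n+m}$ be the clauses of $\phi$. {\em Link} $C_i$ with $C_{i+1}$ for each $i$ in $L=\{1,\ldots,n+m-1\}\setminus\{n\}$. This arranges the clauses in two chains:
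\[
C_1 - C_2 - \cdots - C_n \qquad\text{and}\qquad C_{n+1} - C_{n+2} - \cdots - C_{n+m}.
\]
Put $a_{ij}=1$ if $C_i$ and $C_j$ are linked, let $-a_{ii}\in\{0,1,2\}$ be the number of links at $C_i$, and put $a_{ij}=0$ otherwise.

The game $G_\phi$ has a pure strategy $(i,\ell)$ for each clause $C_i$ and each literal $\ell\in C_i$. Two pure strategies {\em clash} if their literals are negations of each other. The payoffs are
\[
u\big((i,\ell),(j,\ell')\big)=
\begin{cases}
a_{ij}-3 & \text{if the two strategies clash,}\\
a_{ij} & \text{otherwise.}
\end{cases}
\]
For an assignment $\alpha$ to $X$, let $\sigma^\alpha$ be the uniform distribution on the $n$ strategies $(i,\ell)$ such that $i\leq n$ and $\alpha$ makes $\ell$ true.

\medskip\noindent{\bf Example.}
For $X=\{x\}$, $Y=\{y\}$, and $\phi=(x\lor y)\land(x\lor\lnot y)$, the only link joins $C_2$ and $C_3$, and the game is:
\begin{center}
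\begin{tabular}{c|cc|cc|cc|}
 & $(1,x)$ & $(1,\lnot x)$ & $(2,x)$ & $(2,y)$ & $(3,x)$ & $(3,\lnot y)$\\ \hline
$(1,x)$       & $0$  & $-3$ & $0$  & $0$  & $0$  & $0$\\
$(1,\lnot x)$ & $-3$ & $0$  & $-3$ & $0$  & $-3$ & $0$\\ \hline
$(2,x)$       & $0$  & $-3$ & $-1$ & $-1$ & $1$  & $1$\\
$(2,y)$       & $0$  & $0$  & $-1$ & $-1$ & $1$  & $-2$\\ \hline
$(3,x)$       & $0$  & $-3$ & $1$  & $1$  & $-1$ & $-1$\\
$(3,\lnot y)$ & $0$  & $0$  & $1$  & $-2$ & $-1$ & $-1$\\ \hline
\end{tabular}
\end{center}
Making $x$ true satisfies $\phi$, and $(1,x)$ is invaded by the even mixture of $(2,x)$ and $(3,x)$. Making $x$ false is blocking, and $(1,\lnot x)$ is an ESS. Indeed, the only other pure best responses to it are $(2,y)$ and $(3,\lnot y)$. A mutant that moves probabilities $p$ and $q$ to these earns $-p^2-q^2-4pq$ against itself, while $(1,\lnot x)$ earns $0$ against the mutant.

\begin{lemma}
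\label{le:main}
The ESSs of $G_\phi$ are exactly the strategies $\sigma^\alpha$ with $\alpha$ blocking.
\end{lemma}

\begin{proof}
Write $\sigma_i=\sum_{\ell\in C_i}\sigma(i,\ell)$ for the probability that $\sigma$ gives to clause $C_i$. Write $c(\sigma,\tau)$ for the probability that independent draws from $\sigma$ and $\tau$ clash. Summing the payoffs link by link gives
\[
u(\sigma,\tau)=-\sum_{i\in L}(\sigma_i-\sigma_{i+1})(\tau_i-\tau_{i+1})-3c(\sigma,\tau).
\]
Call $\sigma$ {\em balanced} if $\sigma_i$ is constant along each of the two chains; every $\sigma^\alpha$ is balanced. Say that $\sigma$ {\em uses} $\ell$ if $\sigma(i,\ell)>0$ for some $i$. The formula shows two things.
\begin{itemize}
\item[(A)] $u(\tau,\tau)\leq0$, with equality exactly when $\tau$ is balanced and uses no two opposite literals.
\item[(B)] If $\tau$ is balanced, then $u(\sigma,\tau)=u(\tau,\sigma)=-3c(\sigma,\tau)$ for every $\sigma$.
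\end{itemize}

{\bf A blocking assignment gives an ESS.}
Let $\alpha$ be blocking, and suppose that $\tau$ invades $\sigma=\sigma^\alpha$. By (B), $u(\tau,\sigma)=-3c(\tau,\sigma)\leq0=u(\sigma,\sigma)$. Invasion therefore requires $c(\tau,\sigma)=0$ and $u(\tau,\tau)\geq u(\sigma,\tau)=0$. The first condition says that $\tau$ uses no literal that $\alpha$ makes false. By (A), the second says that $\tau$ is balanced and uses no two opposite literals. So some extension of $\alpha$ to $X\cup Y$ makes true all the literals that $\tau$ uses.

Since $\alpha$ is blocking, this extension falsifies a clause of $\phi$, and $\tau$ must give that clause probability $0$. By balance, $\tau$ gives $0$ to every clause of $\phi$, and $1/n$ to each of $C_1,\ldots,C_n$. In each of these it uses only the literal that $\alpha$ makes true. Thus $\tau=\sigma$, a contradiction.

\smallskip
{\bf Every ESS arises in this way.}
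Let $\sigma$ be an ESS. Suppose first that two strategies $s,t$ in its support clash. Then $u(s,t)\leq-2$, while $u(s,s),u(t,t)\geq-2$. Let $\tau=\sigma+\epsilon(s-t)$, where $\epsilon=\sigma(t)>0$. Both $s$ and $t$ are best responses to $\sigma$, so $u(s-t,\sigma)=0$. Hence $u(\tau,\sigma)=u(\sigma,\sigma)$ and
\[
u(\tau,\tau)-u(\sigma,\tau)=\epsilon\,u(s-t,\tau)=\epsilon^2\big(u(s,s)+u(t,t)-2u(s,t)\big)\geq0.
\]
So $\tau$ invades $\sigma$, which is impossible. It follows that some assignment $\beta$ to $X\cup Y$ makes true all the literals that $\sigma$ uses. For any such $\beta$, we claim:
\begin{itemize}
\item[$(*)$] If $\tau$ is balanced and uses only literals that $\beta$ makes true, then $\tau=\sigma$.
\end{itemize}
Indeed, (B) and (A) give $u(\tau,\tau)=u(\sigma,\tau)=u(\tau,\sigma)=0\geq u(\sigma,\sigma)$, so $\tau$ would invade if it differed from $\sigma$.

Let $\alpha$ be the restriction of $\beta$ to $X$. Applying $(*)$ to $\tau=\sigma^\alpha$ gives $\sigma=\sigma^\alpha$. Consequently, $(*)$ holds for every extension $\beta$ of $\alpha$. If one of them satisfied $\phi$, we could choose a true literal $\ell_i\in C_i$ for each $i>n$ and let $\tau$ be uniform on the $m$ strategies $(i,\ell_i)$. This $\tau$ would be balanced and different from $\sigma^\alpha$, contradicting $(*)$. So $\alpha$ is blocking.
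\end{proof}

\section{Hardness of the Existence Problem}
\label{se:existence}

\begin{defin}[ESS]
The input is the rational payoff matrix of a symmetric two-player game. The question is whether the game has an evolutionarily stable strategy.
\end{defin}

\noindent For the upper bound we rely on the same result as \citet{Conitzer19}.

\begin{known}[\citealp{EL08}]
\label{kn:member}
ESS belongs to $\Sigma_2^P$.
\end{known}

\begin{theorem}
\label{th:main}
ESS is $\Sigma_2^P$-complete. This holds even for doubly symmetric games with payoffs in $\{-5,-4,\ldots,1\}$.
\end{theorem}

\begin{proof}
The game $G_\phi$ has the stated form, has at most $2n+3m$ pure strategies, and can be written down in polynomial time. By Lemma~\ref{le:main}, it has an ESS if and only if a blocking assignment exists. Hardness now follows from Known Theorem~\ref{kn:qsat}, and membership is Known Theorem~\ref{kn:member}.
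\end{proof}

\appendix
\section{Hardness without Redundant Strategies}
\label{se:appendix}

To exclude redundant strategies, \citet{Conitzer19} replaces duplication by a rock-paper-scissors gadget. In our reduction it is enough to pad the formula.

\begin{modified}
Theorem~\ref{th:main} remains true if, in addition, each pure strategy is required to be the unique best response to some mixed strategy.
\end{modified}

\begin{proof}
Add one new variable to each of $X$ and $Y$. Replace each one-literal clause $\{\ell\}$ of $\phi$ by $\{\ell,y\}$ and $\{\ell,\lnot y\}$, where $y$ is a further new variable of $Y$. Finally, append $\{y,\lnot y\}$ to $\phi$ for every $y\in Y$. None of this changes the answer to the instance. Now every $C_j$ has two or three literals, and every literal over $X\cup Y$ occurs in some $C_j$. Also $n,m\geq2$, so every $C_j$ has a link.

Fix a pure strategy $(i,\ell)$ of $G_\phi$. Give weight $2$ to $C_i$ and weight $3$ to every other clause, and divide the weight of each clause evenly among its literals other than $\lnot\ell$. This defines a positive multiple $w$ of a mixed strategy. It suffices to show that $(i,\ell)$ is the only pure strategy with a positive payoff against $w$.

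Let $w[\lambda]$ be the total weight on strategies with literal $\lambda$. Then $w[\lnot\ell]=0$, and $w[\lambda]\geq2/3$ for every other literal $\lambda$. Each row of $(a_{jk})$ sums to zero, so
\[
u\big((j,\ell'),w\big)=-a_{ji}-3w[\lnot\ell'].
\]
If $\ell'\neq\ell$, this is at most $2-2=0$. If $\ell'=\ell$, it equals $-a_{ji}$, which is positive exactly when $j=i$.
\end{proof}

\end{document}
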